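# A short proof of the Gessel–Lucas congruences for the sporadic Apéry-like sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Straub proved that the fifteen sporadic Apéry-like sequences satisfy Gessel–Lucas congruences modulo $p^2$ and two-term supercongruences modulo $p^{2r}$, for every odd prime $p$. We give a short elementary proof of one congruence that contains both results. The proof starts from known closed formulas for the sequences and quotes no congruence from the literature.

## 1. Introduction

The sporadic sequences of Zagier [Z], Almkvist–Zudilin [AZ] and Cooper [Coo] are fifteen integer solutions of

$$
(n+1)^eA(n+1)=P(n)A(n)-Q(n)A(n-1),\qquad A(-1)=0,\quad A(0)=1. \tag{1}
$$

Here either

- $e=2$, $\;P(n)=an^2+an+b$, $\;Q(n)=cn^2$, or
- $e=3$, $\;P(n)=(2n+1)(an^2+an+b)$, $\;Q(n)=n(cn^2+d)$.

They are listed in Section 2. Define rational functions $U_k(x)$ by shifting the recurrence:

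$$
(x+k+1)^eU_{k+1}(x)=P(x+k)U_k(x)-Q(x+k)U_{k-1}(x),\qquad U_{-1}=0,\quad U_0=1. \tag{2}
$$

Then $U_k(0)=A(k)$. Put $A'(k)=U_k'(0)$. This is Straub's *formal derivative*, since differentiating (2) at $x=0$ gives its defining recurrence and initial values [S, §4].

**Conventions.** Throughout, $p$ is an odd prime and $R=\mathbb Z_{(p)}$ is the ring of rationals with denominator prime to $p$. *All divisibilities and congruences are taken in $R$.* Thus "modulo $(pn)^2$" means modulo $p^{2r}$, where $p^r$ is the exact power of $p$ in $pn$.

**Theorem.** *Let $A$ be one of the fifteen sporadic sequences and let $p$ be an odd prime. For all $n\ge1$ and $0\le k<p$,*

$$
A(pn+k)\equiv\bigl(A(k)+pn\,A'(k)\bigr)A(n)\pmod{(pn)^2}. \tag{3}
$$

For $n=0$ the two sides are equal. The theorem contains both main results of [S]:

- Reducing (3) modulo $p^2$ gives the **Gessel–Lucas congruences** [S, Theorem 1.3]. The range $0\le k<n$ printed in the arXiv version of [S] is a misprint for $0\le k<p$; see [PM, §1.3].
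- Taking $k=0$ and $n=p^{r-1}m$ gives the **supercongruences** $A(p^rm)\equiv A(p^{r-1}m)\pmod{p^{2r}}$ [S, Theorem 1.1].

### Earlier work

Gessel [Ge1] proved (3) modulo $p^2$ for the Apéry numbers. Straub's proof for all fifteen sequences rests on four ingredients.

1. The Lucas congruences $A(pn+k)\equiv A(n)A(k)\pmod p$ of Malik and Straub [MS]. Their proof is long, especially for the sequence $(\eta)$. Other approaches use Newton polytopes [Go2] or modular forms [BTY].
2. Supercongruences for thirteen of the sequences, collected from six sources [Cos, OS1, OS2, OSS, Go1, Go2]. Some of these arguments have to be adapted to $p=3$.
3. Jacobsthal's binomial congruence and an analysis of valuations, for the other two sequences.
4. A divisibility theorem from [MS] for Cooper's three sequences.

The modulus $(pn)^2$ in (3) was recently obtained by Pineda Montoya [PM, Theorem 1.2(i)], in a long paper devoted mainly to further refinements.

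### What is new

The statement (3) is therefore known. Our contribution is a proof that assumes none of items 1–4.

- Items 2 and 3 are replaced by one test: *a binomial sum satisfies the supercongruence if $n^2$ divides $k^2$ times the summand, for each summation index $k$* (Proposition 2). The test follows from a product identity valid for every odd prime, and all fifteen summands pass it.
- Item 1 is not needed. The Lucas congruences for odd $p$, including the case $(\eta)$, follow from (3).
- Item 4 is replaced by a short direct calculation (Lemma 3), which also gives the larger modulus.

Several ideas are borrowed. Termwise comparison of binomial sums goes back to [Ge1, B, Cos] and is also the method of [OSS, Go2, S]. The pairing in Lemma 1 is the classical one from proofs of Wolstenholme's theorem. Passing from $A(pn)$ to $A(pn+k)$ by the recurrence is Gessel's idea, and the functions $U_k$ also appear in [PM]. We do not treat $p=2$ or the refinements modulo $p^{3r}$.

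## 2. The fifteen sequences

The closed formulas in this section are the only results we quote. For integers $j\ge0$ we write $\binom xj=x(x-1)\cdots(x-j+1)/j!$, also when $x$ is negative or fractional.

Twelve of the sequences are the sums of the terms below over $0\le k\le n$, or over $0\le l\le k\le n$ for $(\zeta)$. See [MS, Tables 1 and 2], and the start of [MS, §4] for these forms of $(\eta)$ and $s_{18}$.

| Name | $(a,b,c)$ or $(a,b,c,d)$ | Summand |
|---|---|---|
| $\mathbf A$ | $(7,2,-8)$ | $\binom nk^3$ |
| $\mathbf C$ | $(10,3,9)$ | $\binom nk^2\binom{2k}k$ |
| $\mathbf D$ | $(11,3,-1)$ | $\binom nk^2\binom{n+k}n$ |
| $\mathbf E$ | $(12,4,32)$ | $\binom nk\binom{2k}k\binom{2n-2k}{n-k}$ |
| $(\alpha)$ | $(10,4,64,0)$ | $\binom nk^2\binom{2k}k\binom{2n-2k}{n-k}$ |
| $(\gamma)$ | $(17,5,1,0)$ | $\binom nk^2\binom{n+k}n^2$ |
| $(\epsilon)$ | $(12,4,16,0)$ | $\binom nk^2\binom{2k}n^2$ |
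| $(\zeta)$ | $(9,3,-27,0)$ | $\binom nk^2\binom nl\binom kl\binom{k+l}n$ |
| $(\eta)$ | $(11,5,125,0)$ | $(-1)^k\binom nk^3\binom{4n-5k}{3n}$ |
| $s_7$ | $(13,4,-27,3)$ | $\binom nk^2\binom{n+k}n\binom{2k}n$ |
| $s_{10}$ | $(6,2,-64,4)$ | $\binom nk^4$ |
| $s_{18}$ | $(14,6,192,-12)$ | $(-1)^k\binom nk\binom{2k}k\binom{2n-2k}{n-k}\binom{2n-3k}n$ |

The other three are $\mathbf B$, $\mathbf F$ and $(\delta)$, with parameters $(9,3,27)$, $(17,6,72)$ and $(7,3,81,0)$. We use Gorodetsky's formulas [Go2, Proposition 3.3] in homogeneous form. Square brackets denote coefficient extraction, and $\omega$ is a primitive cube root of unity.

$$
\begin{aligned}
(-1)^nA_{\mathbf B}(n)&=[(xyz)^n]\,\bigl((x+y+z)(x+\omega y+\omega^2z)(x+\omega^2y+\omega z)\bigr)^n,\\
A_{\mathbf F}(n)&=[(xyz)^{2n}]\,\bigl((x+y+z)(-x+y+z)(x-y+z)(x+y-z)(x^2+y^2+z^2)\bigr)^n,\\
A_\delta(n)&=[(xyzw)^n]\,\bigl((x+y-w)(x+z+w)(-x+y+z)(y-z+w)\bigr)^n.
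\end{aligned}\tag{4}
$$

The last two are also the formulas used in [S].

We need three elementary facts about binomial coefficients. First, $\binom xj\in R$ for $x\in R$, because this polynomial in $x$ is integer-valued and $\mathbb Z$ is $p$-adically dense in $R$. Second,

$$
j\binom xj=x\binom{x-1}{j-1}\quad(j\ge1),\qquad\text{and in particular}\qquad n\ \Big|\ k\binom nk . \tag{5}
$$

Third, for $0\le k\le n$,

$$
\binom{2k}k\binom{2n-2k}{n-k}=(-1)^{n-k}4^n\binom nk\binom{k-\frac12}{n}. \tag{6}
$$

Indeed, in $(k-\frac12)(k-\frac32)\cdots(k-n+\frac12)$ the positive factors have product $(2k)!/(4^kk!)$, and the negative ones have product $(-1)^{n-k}(2n-2k)!/(4^{n-k}(n-k)!)$. Identity (6) is a standard formula for the super Catalan numbers [Ge2], which were applied to $s_{18}$ in [OSS].

## 3. A test for supercongruences

**Lemma 1.** *For all integers $u$ and $v$ with $v\ge0$,*

$$
\binom{pu}{pv}=\binom uv\prod_{\substack{0<j<pv/2\\ p\nmid j}}\left(1+\frac{p^2u(u-v)}{j(pv-j)}\right).
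$$

*Proof.* Write $\binom{pu}{pv}=\prod_{0\le j<pv}\frac{pu-j}{pv-j}$. The factors with $p\mid j$ multiply to $\binom uv$. Pair each remaining $j$ with $j'=pv-j$, which differs from $j$ because $p$ is odd. The pair contributes

$$
\frac{(pu-j)(pu-j')}{jj'}=1+\frac{p^2u(u-v)}{jj'}.\qquad\square
$$

Let $\Omega$ be the set of vectors $(n,\mathbf k)=(n,k_1,\dots,k_m)$ of nonnegative integers satisfying some system of homogeneous linear equations and inequalities. Assume there are finitely many $\mathbf k$ for each $n$. Let $T(n,\mathbf k)$ be a fixed product of binomial coefficients whose entries are homogeneous integer linear forms in $(n,\mathbf k)$, with lower entries nonnegative on $\Omega$. Define the polynomials

$$
S_n(\mathbf t)=\sum_{\mathbf k:\,(n,\mathbf k)\in\Omega}T(n,\mathbf k)\,t_1^{k_1}\cdots t_m^{k_m},
$$

and write $\mathbf t^p=(t_1^p,\dots,t_m^p)$.

**Proposition 2.** *Suppose that*

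$$
n^2\mid k_i^2\,T(n,\mathbf k)\qquad\text{for all } i \text{ and all }(n,\mathbf k)\in\Omega\text{ with }n\ge1. \tag{$\star$}
$$

*Then $S_{pn}(\mathbf t)\equiv S_n(\mathbf t^p)\pmod{(pn)^2}$, coefficientwise, for all $n\ge1$.*

*Proof.* If some $k_i$ is prime to $p$, then $(pn)^2\mid T(pn,\mathbf k)$ by $(\star)$. By homogeneity, the other terms of $S_{pn}$ are indexed by $(pn,p\mathbf k)$ with $(n,\mathbf k)\in\Omega$.

Fix such a vector, and let $g$ be one of $n,k_1,\dots,k_m$ with least $p$-adic valuation. Then $g$ divides both entries of every binomial coefficient in $T(n,\mathbf k)$. By Lemma 1,

$$
T(pn,p\mathbf k)-T(n,\mathbf k)\in p^2g^2\,T(n,\mathbf k)\,R.
$$

Finally $n^2\mid g^2T(n,\mathbf k)$, trivially if $g=n$ and by $(\star)$ otherwise. $\square$

## 4. The case $k=0$

We now prove, for all fifteen sequences, that

$$
A(pn)\equiv A(n)\pmod{(pn)^2}. \tag{7}
$$

Since $(\pm1)^p=\pm1$, Proposition 2 gives (7) whenever $(\star)$ holds and $A(n)=S_n(\mathbf t)$ for a fixed vector $\mathbf t$ of signs.

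### The twelve sums

By (5), condition $(\star)$ holds for the index $k$ if $\binom nk^2$ divides the summand. This factor is visible in every row of the table except $\mathbf E$ and $s_{18}$, where (6) supplies it.

The summand of $(\zeta)$ has a second index $l$. It is also divisible by $\binom nl^2$, because $\binom nk\binom kl=\binom nl\binom{n-l}{k-l}$. This proves (7) for the whole table.

### The three coefficient formulas

Each right side in (4) is the coefficient of $\prod_jx_j^{\mu n}$ in a product

$$
\prod_i\Bigl(\sum_j t_{ij}\,x_j^{e_i}\Bigr)^n,\qquad \mu,\,e_i\in\{1,2\}.
$$

Pairs $(i,j)$ for which $x_j$ does not occur in the $i$th factor are omitted throughout. By the multinomial theorem this coefficient is $S_n(\mathbf t)$, where $\Omega$ and $T$ are given by

$$
\sum_jk_{ij}=n,\qquad \sum_ie_ik_{ij}=\mu n,\qquad T=\prod_iM_i,\qquad M_i=\frac{n!}{\prod_jk_{ij}!}.
$$

Each $M_i$ is a product of binomial coefficients of the allowed kind. It is divisible by $\binom n{k_{ij}}$, so $n\mid k_{ij}M_i$. Multiplying the second constraint by $k_{ij}T$ gives

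$$
e_i\,k_{ij}^2T=\mu n\,k_{ij}T-\sum_{h\ne i}e_h\,k_{hj}k_{ij}T .
$$

Every term on the right is divisible by $n^2$, and $e_i$ is a unit. So $(\star)$ holds in all three cases. For $\mathbf F$ and $(\delta)$ the $t_{ij}$ are signs, and (7) follows.

For $\mathbf B$ we have $t_{ij}=\omega^{ij}$ with $i,j\in\{0,1,2\}$, and $S_n(\mathbf t)=(-1)^nA_{\mathbf B}(n)$. Proposition 2 gives a congruence in $R[\omega]$, and $R[\omega]\cap\mathbb Q=R$. It therefore suffices to show that $S_n(\mathbf t^p)\equiv S_n(\mathbf t)\pmod{(pn)^2}$.

If $p\ne3$, then $\mathbf t^p$ is $\mathbf t$ or its complex conjugate. Since $S_n(\mathbf t)$ is real, the two values are equal.

If $p=3$, put $\lambda(\mathbf k)=\sum_{i,j}ij\,k_{ij}$. Taking real parts gives

$$
S_n(\mathbf t^3)-S_n(\mathbf t)=\frac32\sum_{3\,\nmid\,\lambda(\mathbf k)}T(n,\mathbf k).
$$

Each matrix $\mathbf k$ in this sum has an entry prime to $3$, so $n^2\mid T(n,\mathbf k)$ by $(\star)$. Shifting the columns cyclically preserves $\Omega$ and $T$. It also preserves $\lambda$ modulo $3$, since it adds $(0+1+2)n$. A matrix fixed by the shift has constant rows, and hence $3\mid\lambda$. So the terms of the sum fall into equal triples, and the right side is divisible by $9n^2$.

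This completes the proof of (7).

## 5. The remaining digits

Put $N=pn$. We first show that, modulo $N^2$, the recurrence restarts at $N$.

**Lemma 3.** $Q(N)A(N-1)\equiv0\pmod{N^2}$.

*Proof.* We have $N^2\mid Q(N)$ except possibly for $s_7$, $s_{10}$ and $s_{18}$. For these three $N\mid Q(N)$, so it suffices to show that $N\mid A(N-1)$.

For $s_{10}$ (compare Calkin [Ca]), put $u_k=\binom{N-1}k$ and sum by parts:

$$
A(N-1)=\sum_{k=0}^{N-1}u_k^4=\sum_{k=1}^Nk\,(u_{k-1}^4-u_k^4).
$$

Each term on the right is divisible by $k(u_{k-1}+u_k)=k\binom Nk$, and hence by $N$.

For $s_7$ and $s_{18}$, note that (5) gives $x\binom{x-1}{N-1}=N\binom xN$. So $N\mid\binom{x-1}{N-1}$ whenever $x$ is a unit of $R$. By the table and (6), the $k$th summand of $A(N-1)$ is divisible by $\binom{x-1}{N-1}\binom{y-1}{N-1}$, where

$$
(x,y)=(N+k,\ 2k+1)\ \text{ for }s_7,\qquad (x,y)=\bigl(k+\tfrac12,\ 2N-3k-1\bigr)\ \text{ for }s_{18}.
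$$

Modulo $p$ we have $y-2x\equiv1$ in the first case and $6x+2y\equiv1$ in the second. So $x$ or $y$ is a unit, and $N$ divides every summand. $\square$

**Proof of the Theorem.** Compare (1) at $N,N+1,\dots,N+p-2$ with (2) at $x=N$. The leading coefficients $(N+1)^e,\dots,(N+p-1)^e$ are units. By Lemma 3, the only term involving $A(N-1)$ vanishes modulo $N^2$. Induction on $k$ therefore gives

$$
A(N+k)\equiv U_k(N)\,A(N)\pmod{N^2}\qquad(0\le k<p).
$$

By (2), $U_k(x)$ is an integer polynomial divided by $\bigl((x+1)\cdots(x+k)\bigr)^e$. For $k<p$ this denominator has unit constant term, so the Taylor coefficients of $U_k$ at $0$ lie in $R$. Hence

$$
U_k(N)\equiv U_k(0)+N\,U_k'(0)=A(k)+N\,A'(k)\pmod{N^2}.
$$

Finally, $A(N)\equiv A(n)\pmod{N^2}$ by (7). This proves (3). $\square$
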